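\documentclass[aps,pre,preprint]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}
\title{Existence and singularity of the $N$-particle steady state of a freely cooling granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a logarithmic time scale, the homogeneous cooling state of a granular gas is expected to become a stationary $N$-particle ensemble. Here it is determined whether that ensemble has a distribution function, for every finite $N\geq 2$ and every coefficient of restitution $0<\alpha<1$. For the Newtonian dynamics it never has. In any steady state the kinetic energy is a function of the positions and of the direction of the $N$-particle velocity. Thus the Liouville equation has no integrable scaling solution, and cooling ensembles at different temperatures are mutually singular. The steady states with finite mean speed are expressed in terms of those of the dynamics rescaled to constant energy. For the stochastic dynamics of the direct simulation Monte Carlo method the answer is the opposite. There is a unique steady state, it has a distribution function, and it is approached exponentially fast. Its temperature is bounded above and below independently of $N$. The Green-Kubo integral for self-diffusion converges, is strictly positive, and fixes the variance of a Gaussian law for the displacement of a particle.
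\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The grains of a granular gas fly freely between collisions and lose kinetic energy in each of them. The standard model is a system of smooth hard spheres or disks with a constant coefficient of normal restitution $\alpha$. An isolated system of this kind has no equilibrium. Its reference state is the homogeneous cooling state (HCS), which depends on time only through a temperature decaying as $t^{-2}$ \cite{Ha83,GS95}.

In statistical mechanics, the HCS is introduced as a solution of the Liouville equation whose time dependence is a common rescaling of all the velocities \cite{BDS97}. Linear response theory and the Green-Kubo formulas for granular fluids are built on this $N$-particle distribution function and on its derivatives \cite{DBL02,DBB08,BDB08}. Its existence has remained a hypothesis, supported by molecular dynamics tests of some of its consequences \cite{LBD02,BPGM07}.

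Lutsko \cite{Lu01} observed that a logarithmic change of time turns such a solution into a stationary one. Brey, Ruiz-Montero, and Moreno \cite{BRM04} developed this representation for a dilute gas. They wrote averages and time correlation functions as integrals over the stationary $N$-particle distribution, and computed the self-diffusion coefficient by the direct simulation Monte Carlo (DSMC) method \cite{Bi94}. They pointed out that the existence of the steady state was unproven. They also noted the difficulty of extracting two-time properties from the alternative procedure of restoring the energy after each collision \cite{SM01}.

Later work has not, to our knowledge, settled the existence question. For the stochastic $N$-particle dynamics, Garc\'{\i}a de Soria {\em et al.} \cite{GMMMRT15} derived an $H$ theorem and the approach to the steady state. They assumed that this state exists and that collisions connect the different velocity configurations. The rigorous results of Mischler and Mouhot concern the Boltzmann equation. They include Haff's law and the existence of a scaling solution \cite{MM06}, as well as its uniqueness and stability for weak inelasticity \cite{MM09}.

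The purpose of this paper is to decide whether the stationary $N$-particle distribution function exists, with no restriction on $N$ or on the inelasticity. The answer depends on the dynamics. A Newtonian microstate determines its own past, and hence the time elapsed since its energy was infinite. In a steady state this time has a single value, which confines the ensemble to a set of zero volume. The distribution function postulated in Refs.\ \cite{BDS97,DBL02,DBB08,BDB08} therefore does not exist. The DSMC dynamics forgets its past, and for it we prove existence, uniqueness, exponential relaxation, and the Green-Kubo formula.

Singular stationary measures are familiar from thermostatted systems, where they arise from chaotic motion combined with phase space contraction \cite{CELS93}. The Lyapunov spectrum of granular gases has been studied numerically in Ref.\ \cite{McM01}. The mechanism found here needs no hypothesis of chaos. Its probabilistic counterpart is the relation between self-similar Markov processes and exponential functionals \cite{La72,BY02,KRSY18}, from which the form of Eq.\ (\ref{lift}) below is borrowed.

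The paper is organized as follows. Both dynamics and the change of time are defined in Sec.\ \ref{s2}. The Newtonian steady states are studied in Sec.\ \ref{s3}, and the DSMC steady state in Sec.\ \ref{s4}. Section \ref{s5} deals with self-diffusion, and Sec.\ \ref{s6} discusses the scope of the results. Two proofs are completed in the Appendixes.

\section{Basic equations and the steady state representation}
\label{s2}

Consider $N\geq2$ particles of mass $m$ and diameter $\sigma$ in $d$ dimensions, with $0<\alpha<1$. A collision of the pair $(i,j)$ along the unit vector $\widehat{\bm\sigma}$ acts on $V=({\bm V}_1,\ldots,{\bm V}_N)$ by
\begin{equation}
\label{rule}
{\bm V}_i'={\bm V}_i-\frac{1+\alpha}{2}(\widehat{\bm\sigma}\cdot{\bm V}_{ij})\widehat{\bm\sigma},\qquad
{\bm V}_j'={\bm V}_j+\frac{1+\alpha}{2}(\widehat{\bm\sigma}\cdot{\bm V}_{ij})\widehat{\bm\sigma},
\end{equation}
where ${\bm V}_{ij}={\bm V}_i-{\bm V}_j$. This linear map is invertible. As in Refs.\ \cite{BRM04,BDB08}, the total momentum is set to zero. Then $V$ belongs to a space $H$ of dimension $n=d(N-1)$, and the state of rest $V=0$ is excluded throughout. We use the scalar product and norm
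\begin{equation}
(V,Y)=\frac1N\sum_{i}{\bm V}_i\cdot{\bm Y}_i,\qquad |V|=(V,V)^{1/2}.
\end{equation}
The quantity $|V|$ will be called the speed of the system. The temperature is given by $k_BT=m\langle|V|^2\rangle/d$, and in a collision
\begin{equation}
\label{loss}
|V'|^2=|V|^2-\frac{1-\alpha^2}{2N}(\widehat{\bm\sigma}\cdot{\bm V}_{ij})^2 .
\end{equation}

In the {\em Newtonian dynamics} the particles move in a periodic box. A phase point is $\Gamma=(X,V)$, where $X$ is the configuration up to a common translation. At contact, the postcollisional velocities are taken. We call a trajectory regular if every contact involves a single pair with nonzero normal relative velocity, and if bounded time intervals contain finitely many contacts. Let $\Omega$ be the set of phase points whose trajectory is regular for all $t\geq0$, and let $S_t$ be the evolution on $\Omega$. Since Eq.\ (\ref{rule}) can be inverted, $S_t$ is injective.

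By a solution of the Liouville equation we mean the transport $\rho_t=S_t\rho_0$ of a probability measure on $\Omega$. Inelastic collapse \cite{McY94} need not be absent from the system, but an ensemble that loses probability through collapse is not a solution in this sense.

The {\em DSMC dynamics}, for $d\geq2$, is that of Ref.\ \cite{BRM04}, with a single cell and in the limit of vanishing time step. Positions do not affect the collisions, and $V(t)$ is the Markov jump process with generator
\begin{equation}
\label{gen}
{\cal K}\Phi(V)=\frac{1}{N\ell}\sum_{i<j}\int d\widehat{\bm\sigma}\,
\Theta(\widehat{\bm\sigma}\cdot{\bm V}_{ij})\,\widehat{\bm\sigma}\cdot{\bm V}_{ij}\,[\Phi(V')-\Phi(V)].
\end{equation}
Here $\Theta$ is the step function and $\ell=(n_H\sigma^{d-1})^{-1}$, with $n_H$ the number density. The total collision rate is bounded by a constant times the initial speed, so the process is defined for all times. Its action on probability measures is also denoted by $S_t$.

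Neither dynamics has an intrinsic time scale. If ${\cal D}_\lambda$ multiplies all the velocities by $\lambda>0$, then
\begin{equation}
\label{scal}
S_t{\cal D}_\lambda={\cal D}_\lambda S_{\lambda t}.
\end{equation}
The scaled time and velocities of Refs.\ \cite{Lu01,BRM04} are, with a convenient origin of time,
\begin{equation}
\label{lut}
e^{\omega_0\tau}=1+\omega_0t,\qquad W(\tau)=e^{\omega_0\tau}V(t),
\end{equation}
where $\omega_0>0$ is arbitrary. Between collisions $dW/d\tau=\omega_0W$, while Eq.\ (\ref{rule}) is unchanged. Writing $\mu=e^{\omega_0\tau}$, the scaled evolution is the semigroup
\begin{equation}
\label{psi}
\Psi_\tau={\cal D}_\mu S_t=S_{t/\mu}{\cal D}_\mu .
\end{equation}
A {\em steady state} is a probability measure $\rho_{st}$ left invariant by every $\Psi_\tau$. Equivalently,
\begin{equation}
\label{hcs}
S_t\rho_{st}={\cal D}_{1/(1+\omega_0t)}\,\rho_{st}.
\end{equation}
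This is the definition of the HCS ensemble, with initial cooling rate $2\omega_0$.

We say that a measure has a {\em distribution function} if it has a density with respect to $dX\,dV$, or to $dV$ in the DSMC case, where $dV$ is the volume element of $H$. The delta function fixing the momentum is thus already factored out. The total variation norm is denoted by $\|\cdot\|$. It is the $L^1$ norm for densities, and mutually singular probability measures are at distance $2$.

\section{Steady states of the Newtonian dynamics}
\label{s3}

In this Section any $d\geq1$ is allowed. Define the {\em age} of a phase point $\Gamma\in\Omega$ by
\begin{equation}
A(\Gamma)=\sup\{t\geq0:\ \Gamma\in S_t\Omega\}.
\end{equation}
It is the time for which the regular motion can be traced back. It may be finite, because the speed grows backwards in time and can diverge. The sets $S_t\Omega$ decrease with $t$, and they are Borel sets, being injective Borel images of $\Omega$. Hence $A$ is measurable. Injectivity and Eq.\ (\ref{scal}) give
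\begin{equation}
\label{age}
A(S_t\Gamma)=A(\Gamma)+t,\qquad A({\cal D}_\lambda\Gamma)=\lambda^{-1}A(\Gamma).
\end{equation}
Therefore, in the scaled dynamics,
\begin{equation}
\label{attr}
A(\Psi_\tau\Gamma)-\omega_0^{-1}=e^{-\omega_0\tau}\left[A(\Gamma)-\omega_0^{-1}\right].
\end{equation}
Let us call $\xi=(X,V/|V|)$ the {\em shape} of $\Gamma$. By Eq.\ (\ref{age}), the length $a(\xi)=|V|A(\Gamma)$ depends only on the shape. The first main result is the following.

{\em For any $N\geq2$, any density, and any $0<\alpha<1$, every steady state of the Newtonian dynamics is concentrated on the set}
\begin{equation}
\label{sigma}
\Sigma=\{A=\omega_0^{-1}\}=\{|W|=\omega_0\,a(\xi)\},
\end{equation}
{\em which has zero volume. In particular, no steady state has a distribution function.}

To prove it, note that a steady state gives probability one to each of the sets $\Psi_\tau\Omega$. By Eq.\ (\ref{psi}), $\Psi_\tau\Omega=S_{t'}\Omega$ with $t'=(1-e^{-\omega_0\tau})/\omega_0$. Letting $\tau\to\infty$ shows that $A\geq\omega_0^{-1}$ almost surely.

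Next, let $E_b$ be the set of points with $A\geq\omega_0^{-1}$ whose unscaled backward trajectory has speed at most $b$ at all backward times smaller than $\omega_0^{-1}$. For $\Gamma\in E_b$, the point $\Psi_\tau^{-1}\Gamma={\cal D}_{1/\mu}S_{t'}^{-1}\Gamma$ has speed at most $be^{-\omega_0\tau}$. By stationarity,
\begin{equation}
\rho_{st}(E_b)=\rho_{st}(\Psi_\tau^{-1}E_b)\leq\rho_{st}\left(|W|\leq be^{-\omega_0\tau}\right).
\end{equation}
The right-hand side vanishes as $\tau\to\infty$, so $\rho_{st}(E_b)=0$ for every $b$. Thus the backward speed diverges almost surely at time $\omega_0^{-1}$, and $A=\omega_0^{-1}$. Finally, each ray $\{{\cal D}_\lambda\Gamma:\lambda>0\}$ meets $\Sigma$ in at most one point. Integration in polar coordinates shows that $\Sigma$ has zero volume, and the proof is complete.

The function $a$ can be written explicitly. Measure the path length by $ds=|V|dt$. Let $l_0$ be the length travelled since the last collision, and $l_1,l_2,\ldots$ the lengths of the earlier free flights. Let $q_k<1$ be the factor by which the $k$th previous collision multiplied the speed. All these numbers are determined by the present shape. Adding the durations of the flights gives, almost surely in a steady state,
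\begin{equation}
\label{series}
a(\xi)=l_0+q_1l_1+q_1q_2l_2+q_1q_2q_3l_3+\cdots .
\end{equation}
The energy can fluctuate in the steady state, but its conditional variance given the shape is zero.

The ensemble ${\cal D}_\lambda\rho_{st}$ has temperature $\lambda^2$ times that of $\rho_{st}$, and it is concentrated on $\{A=(\lambda\omega_0)^{-1}\}$. Consequently,
\begin{equation}
\label{orth}
\|{\cal D}_\lambda\rho_{st}-\rho_{st}\|=2\qquad\text{for all }\lambda\neq1 .
\end{equation}
This affects linear response theory. There, the quantity conjugate to a homogeneous change of temperature is proportional to
\begin{equation}
\psi[\rho]=\sum_i\frac{\partial}{\partial{\bm V}_i}\cdot({\bm V}_i\,\rho),
\end{equation}
evaluated at the HCS ensemble \cite{BDB08}. Since $-\psi$ is the generator of the dilations,
\begin{equation}
\label{dil}
\|{\cal D}_\lambda\rho-\rho\|\leq|\ln\lambda|\,\|\psi[\rho]\| ,
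\end{equation}
where the last norm is infinite if $\psi[\rho]$ is not a finite measure. Equations (\ref{orth}) and (\ref{dil}) show that $\psi[\rho_{st}]$ is not a finite measure, let alone an integrable function.

The way in which the singularity develops from smooth data can be found without assuming that a steady state is reached. Let $\rho_0$ be any ensemble on $\Omega$ having a distribution function, and let $\rho_t=S_t\rho_0$. Fix a time $\theta>0$ and put $\lambda=1+\theta/t$. Equation (\ref{scal}) gives ${\cal D}_\lambda\rho_{t+\theta}=S_t{\cal D}_\lambda\rho_0$. Both $S_t$ and ${\cal D}_\lambda$ are injective, so they preserve the total variation norm. Therefore,
\begin{equation}
\|{\cal D}_\lambda\rho_{t+\theta}-\rho_t\|=\|{\cal D}_\lambda\rho_0-\rho_0\|,\qquad
\|{\cal D}_\lambda\rho_{t+\theta}-{\cal D}_\lambda\rho_t\|=\|\rho_\theta-\rho_0\| .
\end{equation}
The first norm vanishes as $t\to\infty$, because dilations act continuously on $L^1$. The triangle inequality then yields the exact limit
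\begin{equation}
\label{thick}
\lim_{t\to\infty}\left\|{\cal D}_{1+\theta/t}\,\rho_t-\rho_t\right\|=\|\rho_\theta-\rho_0\| .
\end{equation}
The right-hand side is positive whenever a collision occurs in $(0,\theta]$ with positive probability, since the law of the speed then changes. In that case, a relative change of the velocities of order $1/t$ alters the ensemble by a finite amount. Moreover, by Eq.\ (\ref{dil}),
\begin{equation}
\liminf_{t\to\infty}\frac{\|\psi[\rho_t]\|}{t}\geq\frac{\|\rho_\theta-\rho_0\|}{\theta}>0 .
\end{equation}
It also follows that no rescaling ${\cal D}_{\mu(t)}\rho_t$ converges in norm to a distribution function, even along a sequence of times. Such convergence would make the left-hand side of Eq.\ (\ref{thick}) vanish. This excludes integrable scaling solutions with any cooling law, not only that of Haff.

The steady states themselves can be described through the {\em isokinetic dynamics} of Ref.\ \cite{SM01}, in which the speed is reset to unity after every collision. This is the motion of the shape, parametrized by $s$. Let $h_s$ be the sum of $-\ln q$ over the collisions in a path of length $s$. Consider a probability measure $\nu$ on regular isokinetic trajectories that is invariant under this dynamics. We say that $\nu$ is {\em cooling} if almost all its trajectories have collisions and $\gamma=\langle h_s\rangle_\nu/s$ is finite. The following is proved in Appendix \ref{ap1}.

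{\em The steady states with finite mean speed are in one-to-one correspondence with the cooling measures $\nu$, through}
\begin{equation}
\label{lift}
\rho_{st}(d\xi,d|W|)=\frac{\nu(d\xi)}{\gamma\,a(\xi)}\;\delta\big(|W|-\omega_0a(\xi)\big)\,d|W| .
\end{equation}
{\em In particular, $\langle|W|\rangle_{st}=\omega_0/\gamma$.}

The last equality is the exact finite-$N$ form of the relation between the steady temperature and the cooling rate used in Ref.\ \cite{BRM04}. The correspondence also applies to trajectories. The scaled motion is recovered from the isokinetic one by
\begin{equation}
\label{clock}
|W|=\omega_0a(\xi_s),\qquad d\tau=\frac{ds}{\omega_0a(\xi_s)} .
\end{equation}
Hence every time correlation function of the steady state can be obtained from the constant energy dynamics.

Two rods on a ring of length $L$ provide an explicit example. All the flights have length $l=L/2-\sigma$, and $q=\alpha$. The scaled speeds just after successive collisions obey $w_{k+1}=\alpha(w_k+\omega_0l)$. Every trajectory therefore converges to the closed curve
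\begin{equation}
|W|=\omega_0\left(l_0+\frac{\alpha l}{1-\alpha}\right),\qquad 0\leq l_0<l .
\end{equation}
The steady state lies on this curve, although $\nu$ is uniform and the motion is not chaotic. For $d\geq2$ and low enough density, a steady state is obtained in the same way from two particles colliding head-on along an axis of the box, with the others at rest off that line.

\section{Steady state of the DSMC dynamics}
\label{s4}

The above argument does not apply to the stochastic dynamics, whose present state does not determine its past. Let $P_\tau(W,\cdot)$ be the law of $W(\tau)$ for the initial condition $W$, and let $P_\tau\Phi(W)$ be the corresponding average of $\Phi$. Introduce the constants
\begin{equation}
\label{const}
c_1=\frac{(1-\alpha^2)\beta_3}{2\sqrt2\,\ell},\qquad c_2=\frac{2\sqrt2\,\beta_1}{\alpha\ell},\qquad
\beta_k=\pi^{\frac{d-1}{2}}\frac{\Gamma\left(\frac{k+1}{2}\right)}{\Gamma\left(\frac{k+d}{2}\right)} ,
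\end{equation}
where $\beta_k$ is the integral of $\Theta(\widehat{\bm\sigma}\cdot\widehat{\bm u})(\widehat{\bm\sigma}\cdot\widehat{\bm u})^k$ over $\widehat{\bm\sigma}$, for a unit vector $\widehat{\bm u}$. The second main result is as follows.

{\em For any $N\geq2$, $d\geq2$, and $0<\alpha<1$, the scaled DSMC dynamics has exactly one steady state, and this state has a distribution function. There are constants $K,\kappa>0$ such that, for all $W\neq0$ and $\tau\geq0$,}
\begin{equation}
\label{conv}
\|P_\tau(W,\cdot)-\rho_{st}\|\leq K\left(1+\frac{\omega_0\ell}{|W|}\right)e^{-\kappa\tau}.
\end{equation}
{\em The steady temperature $\widetilde T_{st}$ satisfies the $N$-independent bounds}
\begin{equation}
\label{tbound}
\frac{\omega_0}{c_2}\leq\left(\frac{d\,k_B\widetilde T_{st}}{m}\right)^{1/2}\leq\frac{\omega_0}{c_1}.
\end{equation}

The proof starts with two estimates in the original variables. Equations (\ref{loss}) and (\ref{gen}) give
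\begin{equation}
\label{up}
{\cal K}|V|^2=-\frac{(1-\alpha^2)\beta_3}{2N^2\ell}\sum_{i<j}|{\bm V}_{ij}|^3\leq-2c_1|V|^3 .
\end{equation}
Here we have used H\"older's inequality, the identity $\sum_{i<j}|{\bm V}_{ij}|^2=N^2|V|^2$, and the fact that there are fewer than $N^2/2$ pairs.

To bound the cooling from the other side, consider
\begin{equation}
U(V)=\frac1N\sum_i|{\bm V}_i|,\qquad N^{-1/2}|V|\leq U\leq|V| .
\end{equation}
Momentum conservation implies $|{\bm V}_i'|+|{\bm V}_j'|\geq|{\bm V}_i+{\bm V}_j|$, so that
\begin{equation}
U-U'\leq\frac2N\min(|{\bm V}_i|,|{\bm V}_j|).
\end{equation}
The pair keeps at least a fraction $\alpha^2$ of its energy, which gives $U'\geq\alpha U/\sqrt2$. In addition, $|{\bm V}_{ij}|\leq2\max(|{\bm V}_i|,|{\bm V}_j|)$. Combining these three inequalities,
\begin{equation}
\label{low}
{\cal K}\,\frac1U\leq\frac{\beta_1}{N\ell}\sum_{i<j}\frac{4\sqrt2\,|{\bm V}_i||{\bm V}_j|}{N\alpha U^2}\leq c_2 .
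\end{equation}

For a fixed initial state $V$, the collision rate is bounded and $1/U$ grows by a bounded factor in each collision. The averages of Eqs.\ (\ref{up}) and (\ref{low}) can therefore be integrated in time. Using Jensen's inequality in the first of them, we obtain
\begin{equation}
\label{haff}
\langle|V(t)|^2\rangle^{1/2}\leq\frac{1}{|V|^{-1}+c_1t},\qquad
\left\langle\frac{1}{U(t)}\right\rangle\leq\frac{1}{U(V)}+c_2t .
\end{equation}
Since $\langle|V|^2\rangle^{1/2}\geq\langle U\rangle\geq\langle U^{-1}\rangle^{-1}$, this is a two-sided form of Haff's law, with constants independent of $N$.

We now take units in which $\omega_0=\ell=1$. In the scaled variables, Eq.\ (\ref{haff}) reads
\begin{equation}
\label{drift}
\left(P_\tau|W|^2\right)^{1/2}\leq\frac{e^\tau}{|W|^{-1}+c_1(e^\tau-1)},\qquad
P_\tau\frac1U\leq\frac{e^{-\tau}}{U}+c_2(1-e^{-\tau}).
\end{equation}
Put $\tau_1=\ln2$, $P=P_{\tau_1}$, and $F=|W|^2+U^{-1}$. Then
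\begin{equation}
\label{lyap}
PF\leq\frac{1}{2U}+b\leq\frac F2+b,\qquad b=\frac{4}{c_1^2}+\frac{c_2}{2}.
\end{equation}
The sets $\{F\leq R\}$ are compact subsets of $H\setminus\{0\}$. In Appendix \ref{ap2} it is shown that for every such compact set there are an open ball $O$ and a constant $\eta>0$ for which
\begin{equation}
\label{minor}
P(W,dY)\geq\eta\,{\bf 1}_O(Y)\,dY\qquad\text{for all $W$ in the set.}
\end{equation}

These are the hypotheses of Harris' theorem, which we use in the following form \cite{HM11}. Suppose that a Markov kernel satisfies $PF\leq rF+b$, with $F\geq0$ and $r<1$. Suppose also that the measures $P(W,\cdot)$ with $F(W)\leq R$ dominate a common nonzero measure, for some $R>2b/(1-r)$. Then $P$ has a unique invariant probability measure $\rho_{st}$, and $\langle F\rangle_{st}$ is finite. Moreover, there are $C<\infty$ and $\bar r<1$ such that
\begin{equation}
|P^k\Phi(W)-\langle\Phi\rangle_{st}|\leq C\bar r^{\,k}\,[1+F(W)]\qquad\text{whenever }|\Phi|\leq1 .
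\end{equation}

The measure $\Psi_\tau\rho_{st}$ is also invariant under $P$. By uniqueness it equals $\rho_{st}$, which is thus the only steady state. One further application of $P$ replaces $F$ by the bound $(2U)^{-1}+b$ of Eq.\ (\ref{lyap}). This gives Eq.\ (\ref{conv}) at multiples of $\tau_1$. It holds at intermediate times too, because the distance to $\rho_{st}$ cannot increase. Averaging Eq.\ (\ref{drift}) over $\rho_{st}$ and letting $\tau\to\infty$, we find
\begin{equation}
\langle|W|^2\rangle_{st}\leq c_1^{-2},\qquad\langle U^{-1}\rangle_{st}\leq c_2 ,
\end{equation}
and Eq.\ (\ref{tbound}) follows. The existence of a density is shown at the end of Appendix \ref{ap2}.

By uniqueness, $\rho_{st}$ is invariant under rotations, inversion of the velocities, and permutations of the particles. The function $P|W|^2$ is bounded, so Eq.\ (\ref{conv}) also implies the convergence of the scaled temperature. Restoring units, for any initial ensemble,
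\begin{equation}
\lim_{t\to\infty}(\omega_0t)^2\,T(t)=\widetilde T_{st}.
\end{equation}
The loss of memory of the initial temperature, on which Ref.\ \cite{BRM04} is based, is thus an exact property of the $N$-particle DSMC dynamics.

There is a limit to the speed of this relaxation. Equations (\ref{scal}) and (\ref{hcs}) give
\begin{equation}
\Psi_\tau{\cal D}_\lambda\rho_{st}={\cal D}_{\lambda(\tau)}\rho_{st},\qquad
\lambda(\tau)=\left[1+(\lambda^{-1}-1)e^{-\omega_0\tau}\right]^{-1}.
\end{equation}
The scaled temperature of this ensemble is $\lambda(\tau)^2\widetilde T_{st}$, as in the macroscopic solution of Refs.\ \cite{Lu01,BRM04}. It approaches its limit at the rate $\omega_0$, so necessarily $\kappa\leq\omega_0$.

\section{Self-diffusion}
\label{s5}

In the DSMC dynamics, the displacement of particle $1$ is
\begin{equation}
\Delta{\bm R}=\int_0^t dt'\,{\bm V}_1(t')=\int_0^\tau d\tau'\,{\bm W}_1(\tau').
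\end{equation}
The autocorrelation function measured in Ref.\ \cite{BRM04}, taken per particle, and its Green-Kubo integral are
\begin{equation}
\label{gk}
C_{vv}(\tau)=\langle{\bm W}_1(\tau)\cdot{\bm W}_1(0)\rangle_{st},\qquad
D_N=\frac1d\int_0^\infty d\tau\,C_{vv}(\tau).
\end{equation}
The following statement involves no approximation for the velocity correlations between different particles.

{\em For any $N\geq2$, $d\geq2$, and $0<\alpha<1$, $|C_{vv}(\tau)|$ is bounded by a constant times $e^{-\kappa\tau}$, and $0<D_N<\infty$. For every initial state, $\Delta{\bm R}/\sqrt{\ln(1+\omega_0t)}$ converges in law as $t\to\infty$ to a centered isotropic Gaussian vector, with variance $2D_N/\omega_0$ per component.}

We use again $\omega_0=\ell=1$, and denote by $C$ constants that may depend on $N$, $d$, and $\alpha$. By symmetry, $\langle{\bm W}_1\rangle_{st}=0$. Since $|{\bm W}_1|\leq\sqrt N|W|$, Eq.\ (\ref{drift}) shows that $P{\bm W}_1$ is bounded. Equation (\ref{conv}) then gives
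\begin{equation}
\label{decay}
|P_\tau{\bm W}_1|\leq C\min\left\{1,\,(1+|W|^{-1})e^{-\kappa\tau}\right\},\qquad\tau\geq\tau_1 .
\end{equation}
Multiplication by $|{\bm W}_1|$ and averaging over $\rho_{st}$ proves the decay of $C_{vv}$. For shorter times, Eq.\ (\ref{drift}) yields
\begin{equation}
\int_0^{\tau_1}d\tau\,|P_\tau{\bm W}_1|\leq\frac{\sqrt N}{c_1}\ln(1+c_1|W|).
\end{equation}
Together, the two estimates imply
\begin{equation}
\label{phi}
{\bm\phi}(W)\equiv\int_0^\infty d\tau\,P_\tau{\bm W}_1,\qquad
|{\bm\phi}(W)|\leq C\left(1+\big|\ln|W|\big|\right).
\end{equation}
In particular, ${\bm\phi}$ is square integrable in the steady state.

Following the usual martingale method \cite{Go69}, define
\begin{equation}
{\bm M}(\tau)=\Delta{\bm R}(\tau)+{\bm\phi}(W(\tau))-{\bm\phi}(W(0)).
\end{equation}
Since $P_\tau{\bm\phi}-{\bm\phi}=-\int_0^\tau d\tau'P_{\tau'}{\bm W}_1$, this is a martingale. In the steady state its increments are stationary and square integrable. They are ergodic because the steady state is unique. Hence $\langle|{\bm M}(\tau)|^2\rangle_{st}$ is proportional to $\tau$. The difference ${\bm M}-\Delta{\bm R}$ is bounded in mean square, so the proportionality constant is
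\begin{equation}
\lim_{\tau\to\infty}\frac{\langle|\Delta{\bm R}|^2\rangle_{st}}{\tau}=2d\,D_N .
\end{equation}
A martingale with stationary, ergodic, square integrable increments obeys the central limit theorem, with the covariance of one increment \cite{Bi61}. Together with isotropy, this proves the Gaussian law in the steady state.

For another initial state, Eq.\ (\ref{conv}) shows that the law of the whole trajectory after a large fixed time is arbitrarily close in norm to the stationary one. The displacement up to that time is bounded, and so the limit law is the same.

It remains to exclude $D_N=0$. In that case ${\bm M}(k)=0$ almost surely for every integer $k$. From any $W$ there is a positive probability that no collision occurs up to $\tau=k$. Therefore, for almost every $W$ and all $k$,
\begin{equation}
(e^k-1){\bm W}_1={\bm\phi}(W)-{\bm\phi}(e^kW).
\end{equation}
By Eq.\ (\ref{phi}), the right-hand side grows at most linearly with $k$. This forces ${\bm W}_1=0$ almost surely and, by permutation symmetry, $W=0$, which is impossible.

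\section{Discussion and conclusion}
\label{s6}

The stationary $N$-particle distribution function of Ref.\ \cite{BRM04} exists for the dynamics simulated there, at every inelasticity and for every number of particles. It is unique, it attracts all initial conditions, and its Green-Kubo integral is the true diffusion coefficient on the logarithmic time scale. For the Newtonian dynamics the distribution function does not exist. Any steady state is a singular measure, on which the energy is fixed by the remaining variables. The proof uses only that collisions are invertible, dissipative, and free of a velocity scale.

The singularity is compatible with smooth reduced distribution functions and with the predictions of the Boltzmann equation. It does rule out treating the Newtonian HCS ensemble, or its temperature derivative, as an integrable function on phase space. Formulas that use these objects, such as those of Refs.\ \cite{DBL02,DBB08,BDB08}, can hold at finite $N$ only in a weak sense, for instance with the derivatives transferred to the observables. We have not examined the convergence of the resulting expressions.

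Two questions are left open. For the Newtonian dynamics with $d\geq2$, we have not shown that typical initial conditions select a particular steady state. Equation (\ref{lift}) identifies the candidates with invariant measures of the isokinetic dynamics, and it does not decide whether those measures are smooth. For the DSMC dynamics, the bounds on the temperature are uniform in $N$, but the constants $K$ and $\kappa$ have not been shown to be so. Accordingly, the convergence of $D_N$ as $N\to\infty$ to the value given by the Boltzmann-Lorentz equation is not established here.

\appendix

\section{Relation with the isokinetic dynamics}
\label{ap1}

We use the standard rule for time changes \cite{CFS82}. If a flow with time $s$ preserves a probability measure $\nu$, and $u>0$ has finite mean, then the flow with time $d\tau=u\,ds$ preserves $u\nu/\langle u\rangle_\nu$.

Let $\nu$ be a cooling measure. By invariance and injectivity, almost every isokinetic trajectory is regular for all real $s$. The corresponding unscaled trajectories are regular for all $t\geq0$, because their speed does not increase. Let $h_s^-$ be the loss of $\ln|V|$ over the preceding path of length $s$. By the ergodic theorem, $h_s^-/s$ converges to the conditional mean of the loss per unit length, given the invariant sets. This mean is positive almost surely, since an invariant set on which it vanished would have no collisions. Hence
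\begin{equation}
a(\xi)=\int_0^\infty ds\,e^{-h_s^-},
\end{equation}
which is the series (\ref{series}), is finite and positive almost surely.

Along a trajectory, $da/ds=1$ between collisions and $a\to qa$ at a collision. Therefore,
\begin{equation}
\label{cob}
\ln a(\xi_s)-\ln a(\xi_0)=\int_0^s\frac{ds'}{a(\xi_{s'})}-h_s .
\end{equation}
The left-hand side is the difference of two finite, identically distributed random variables. The positive and negative parts of such a difference have equal means, finite or not. This is seen by truncating both variables at $\pm R$ and using monotone convergence. Both terms on the right-hand side are nonnegative. It follows that if one of them is integrable so is the other, and
\begin{equation}
\label{norm}
\langle a^{-1}\rangle_\nu=\gamma .
\end{equation}
Thus Eq.\ (\ref{lift}) defines a probability measure, with mean speed $\omega_0/\gamma$. By Eq.\ (\ref{attr}), the set $\Sigma$ is invariant under $\Psi_\tau$. On it $ds/d\tau=|W|=\omega_0a$, so the scaled flow is the time change (\ref{clock}) of the isokinetic one. The rule above shows that the measure (\ref{lift}) is stationary.

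Conversely, let $\rho_{st}$ be a steady state with finite mean speed. It is concentrated on $\Sigma$, and its trajectories almost surely have collisions and infinite path length. The time change $ds=|W|d\tau$ shows that the shape marginal of $|W|\rho_{st}/\langle|W|\rangle_{st}$ is an invariant measure $\nu$ of the isokinetic dynamics. It satisfies $\langle a^{-1}\rangle_\nu=\omega_0/\langle|W|\rangle_{st}<\infty$. By the argument leading to Eq.\ (\ref{norm}), $\gamma$ is finite and $\nu$ is cooling. The two constructions are inverse to each other.

\section{Lower bound for the DSMC transition probability}
\label{ap2}

Here Eq.\ (\ref{minor}) is proved, with $\omega_0=\ell=1$. Since $W(\tau_1)=2V(1)$, it is enough to consider the unscaled process at $t=1$. The strategy, common for piecewise deterministic Markov processes \cite{BH12}, is to find a state from which the transition probability has a smooth component, and to show that it can be approached from everywhere.

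A collision is the linear map
\begin{equation}
BV=V-(1+\alpha)(e,V)\,e ,
\end{equation}
where $e\in H$ is the unit vector with components $(N/2)^{1/2}\widehat{\bm\sigma}$ in place $i$, its opposite in place $j$, and zero elsewhere. The map is even in $\widehat{\bm\sigma}$, so its rate can be written as $|\widehat{\bm\sigma}\cdot{\bm V}_{ij}|\,d\widehat{\bm\sigma}/2N$. A collision is grazing if $(e,V)=0$, and it then leaves $V$ unchanged. A finite sequence of collisions is called admissible at $V$ if none of them is grazing when the sequence is applied to $V$.

Fix a time $t>0$ and a list of $k$ pairs. The probability that exactly these collisions occur up to time $t$ has a density $p(V,\widehat{\bm\sigma}_1,\ldots,\widehat{\bm\sigma}_k)$ in the directions. This density is the product of the $k$ rates and an integral of survival probabilities over the collision times. It is continuous, and it is positive at admissible sequences.

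We call $Y\in H$ generic if the ${\bm Y}_i$ are distinct and no three of them are collinear. Generic points are dense on every sphere of $H$, because $d\geq2$. They have the following property:
\begin{equation}
\label{rigid}
Z\in H,\quad {\bm Z}_{ij}=\lambda_{ij}{\bm Y}_{ij}\ \text{ for all pairs}\quad\Longrightarrow\quad Z=\lambda Y .
\end{equation}
Indeed, ${\bm Z}_{ij}+{\bm Z}_{jk}+{\bm Z}_{ki}=0$ and the linear independence of ${\bm Y}_{ij}$ and ${\bm Y}_{jk}$ give $\lambda_{ij}=\lambda_{jk}=\lambda_{ki}$. All the $\lambda_{ij}$ then have a common value $\lambda$, and the vanishing of the total momentum gives $Z=\lambda Y$. For $N=2$ the property is immediate.

{\em Accessible states.} Let $G(V)$ be the closure of the set of states obtained from $V$ by finite sequences of collisions. Grazing collisions can be deleted from a sequence, so admissible sequences suffice. By continuity of the collision maps, $Z\in G(V)$ implies $G(Z)\subset G(V)$. We claim that $G(V)$ is the whole ball $\{|Z|\leq|V|\}$.

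Take $\widehat{\bm\sigma}$ at a small angle $\epsilon$ from the perpendicular to ${\bm V}_{ij}$, in any chosen plane containing ${\bm V}_{ij}$. The collision turns ${\bm V}_{ij}$ in that plane by $(1+\alpha)\epsilon+O(\epsilon^3)$, and multiplies its modulus by $1-O(\epsilon^2)$. Performing $k$ such collisions with $\epsilon$ proportional to $1/k$, and letting $k\to\infty$, produces any rotation of ${\bm V}_{ij}$ with no loss of energy. Thus $G(V)$ contains the orbit of $V$ under the compact group generated by the rotations of the relative velocities of the pairs.

Let $Y$ be generic with $|Y|=|V|$, and let $Z$ maximize $(Z,Y)$ on this orbit. A rotation of the pair $(i,j)$ changes $(Z,Y)$ only through the term ${\bm Z}_{ij}\cdot{\bm Y}_{ij}/2N$. So every ${\bm Z}_{ij}$ is a nonnegative multiple of ${\bm Y}_{ij}$. Property (\ref{rigid}) and the equality of the norms give $Z=Y$. The orbit is closed, and therefore it is the whole sphere of radius $|V|$.

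That sphere contains states in which only two particles move. A collision between them can multiply the speed by any factor in $[\alpha,1]$. Iteration proves the claim.

{\em A sequence of full rank.} Fix a generic $Y$, and a direction neither parallel nor perpendicular to ${\bm Y}_{12}$. Let $B$ be the corresponding collision of the pair $(1,2)$, and put $Y_0=B^{-1}Y$. By Eq.\ (\ref{loss}), a suitable variation of the direction changes $|BY_0|$ to first order. It thus produces a variation of $BY_0$ that is not orthogonal to $Y$.

The vectors $e$ of the collisions that are grazing at $Y$ span the orthogonal complement $Y^\perp$ of $Y$ in $H$. In fact, a vector orthogonal to all of them satisfies the hypothesis of (\ref{rigid}). Choose a basis $e_1,\ldots,e_{n-1}$ of $Y^\perp$ among these vectors, and perform the corresponding collisions after $B$. They leave $Y$ fixed.

Tilting the direction of the $k$th of them towards the relative velocity of its pair changes its outcome, to first order, by a nonzero multiple of $e_k$. The later collisions add to any variation only multiples of the $e_l$ with $l>k$. These $n-1$ variations of the final state therefore span $Y^\perp$. The variation coming from $B$ keeps its nonzero component along $Y$. Hence the derivative of the final state with respect to the directions has rank $n$.

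Full rank persists under small perturbations. All relative velocities are nonzero near $Y$, so the directions can be perturbed one after another to make the sequence admissible at $Y_0$. Select $n$ angular coordinates with nonzero Jacobian, and apply the inverse function theorem, treating the other angles and the initial state as parameters. Since $p$ is continuous and positive, we obtain a neighborhood $O_1$ of $Y_0$, a ball $O_2$, and $\eta_1>0$ with the following property. For any initial state in $O_1$, the law of $V(1/2)$ dominates $\eta_1$ times the volume measure on $O_2$. The collision maps are linear, so the same holds for $\lambda O_1$ and $\lambda O_2$, for every $\lambda>0$, with another positive constant.

{\em Uniformity on compact sets.} Given a compact subset of $H\setminus\{0\}$, take $\lambda$ so that $\lambda|Y_0|$ is smaller than every speed in it. From each of its points, some admissible sequence ends in the open set $\lambda O_1$. By continuity, the probability of being in $\lambda O_1$ at $t=1/2$ is bounded below by a positive constant in a neighborhood of that point. A finite covering makes the bound uniform. The Markov property at $t=1/2$ now gives Eq.\ (\ref{minor}), with $O=2\lambda O_2$.

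{\em Existence of a density.} The state $V(t)$ is obtained from $V(0)$ by an invertible linear map, drawn with density $p$ from a family that does not depend on $V(0)$. By Fubini's theorem, the dynamics therefore preserves absolute continuity. Let $\rho_a$ be the absolutely continuous part of $\rho_{st}$. It is nonzero by Eq.\ (\ref{minor}). The measure $\Psi_\tau\rho_a$ is absolutely continuous and bounded by $\rho_{st}$, so it is bounded by $\rho_a$. Having the same mass, it equals $\rho_a$. Uniqueness of the steady state gives $\rho_{st}=\rho_a$.

\begin{thebibliography}{99}
\bibitem{Ha83} P. K. Haff, J. Fluid Mech. {\bf 134}, 401 (1983).
\bibitem{GS95} A. Goldshtein and M. Shapiro, J. Fluid Mech. {\bf 282}, 75 (1995).
\bibitem{BDS97} J. J. Brey, J. W. Dufty, and A. Santos, J. Stat. Phys. {\bf 87}, 1051 (1997).
\bibitem{DBL02} J. W. Dufty, J. J. Brey, and J. Lutsko, Phys. Rev. E {\bf 65}, 051303 (2002).
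\bibitem{DBB08} J. W. Dufty, A. Baskaran, and J. J. Brey, Phys. Rev. E {\bf 77}, 031310 (2008).
\bibitem{BDB08} A. Baskaran, J. W. Dufty, and J. J. Brey, Phys. Rev. E {\bf 77}, 031311 (2008).
\bibitem{LBD02} J. Lutsko, J. J. Brey, and J. W. Dufty, Phys. Rev. E {\bf 65}, 051304 (2002).
\bibitem{BPGM07} J. J. Brey, A. Prados, M. I. Garc\'{\i}a de Soria, and P. Maynar, J. Phys. A {\bf 40}, 14331 (2007).
\bibitem{Lu01} J. F. Lutsko, Phys. Rev. E {\bf 63}, 061211 (2001).
\bibitem{BRM04} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E {\bf 69}, 051303 (2004).
\bibitem{Bi94} G. A. Bird, {\em Molecular Gas Dynamics and the Direct Simulation of Gas Flows} (Clarendon, Oxford, 1994).
\bibitem{SM01} R. Soto and M. Mareschal, Phys. Rev. E {\bf 63}, 041303 (2001).
\bibitem{GMMMRT15} M. I. Garc\'{\i}a de Soria, P. Maynar, S. Mischler, C. Mouhot, T. Rey, and E. Trizac, J. Stat. Mech. (2015) P11009.
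\bibitem{MM06} S. Mischler and C. Mouhot, J. Stat. Phys. {\bf 124}, 703 (2006).
\bibitem{MM09} S. Mischler and C. Mouhot, Commun. Math. Phys. {\bf 288}, 431 (2009).
\bibitem{CELS93} N. I. Chernov, G. L. Eyink, J. L. Lebowitz, and Ya. G. Sinai, Commun. Math. Phys. {\bf 154}, 569 (1993).
\bibitem{McM01} S. McNamara and M. Mareschal, Phys. Rev. E {\bf 63}, 061306 (2001).
\bibitem{La72} J. Lamperti, Z. Wahrsch. Verw. Gebiete {\bf 22}, 205 (1972).
\bibitem{BY02} J. Bertoin and M. Yor, Potential Anal. {\bf 17}, 389 (2002).
\bibitem{KRSY18} A. E. Kyprianou, V. Rivero, B. \c{S}eng\"ul, and T. Yang, arXiv:1812.01926.
\bibitem{McY94} S. McNamara and W. R. Young, Phys. Rev. E {\bf 50}, R28 (1994).
\bibitem{HM11} M. Hairer and J. C. Mattingly, in {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. Vol. 63 (Birkh\"auser, Basel, 2011), p. 109.
\bibitem{Go69} M. I. Gordin, Soviet Math. Dokl. {\bf 10}, 1174 (1969).
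\bibitem{Bi61} P. Billingsley, Proc. Amer. Math. Soc. {\bf 12}, 788 (1961).
\bibitem{CFS82} I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, {\em Ergodic Theory} (Springer, New York, 1982).
\bibitem{BH12} Y. Bakhtin and T. Hurth, Nonlinearity {\bf 25}, 2937 (2012).
\end{thebibliography}

\end{document}
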